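\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ba}{\bar a}

\title{Sharp tail asymptotics on every scale for the $M/H_d/n+M$ queue in the Halfin-Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady-state queue length $W^n$ of the first-come-first-served $n$-server queue with Poisson arrivals and exponential patience times, in the Halfin-Whitt regime. For two-phase hyper-exponential service times, and an abandonment rate smaller than both service rates, Mukherjee, Li and Goldberg (2018) computed the limit of $x^{-2}\log P(W^\infty>x)$, where $W^\infty$ is the weak limit of $n^{-1/2}W^n$. This determines the tail up to a factor $e^{o(x^2)}$, and only after $n$ has been sent to infinity.

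We determine $P(W^n=j)$ and $P(W^n\ge j)$ up to a factor $1+o(1)$, as $n\to\infty$ and $j/\sqrt n\to\infty$ in any manner. The result holds for every hyper-exponential service distribution and every abandonment rate. The answer is an explicit saddlepoint expression multiplied by one constant, which is the same for Gaussian, moderate, large and extreme deviations. In particular, the tail of $W^\infty$ is asymptotic to a constant multiple of an explicit normal tail. For general service distributions with a smooth decreasing hazard rate, including Pareto distributions of infinite variance, the saddlepoint expression is correct up to constant factors when $\sqrt n\ll j=O(n)$. The proofs combine an exponential martingale for the $n$-server system with stochastic comparison.
\end{abstract}

\noindent\emph{Key words:} many-server queues, Halfin-Whitt regime, abandonments, exact asymptotics, large deviations, stochastic comparison.

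\section{Introduction.}

\subsection{Steady-state limits for multi-server queues with abandonments.}
In the Halfin-Whitt regime \cite{HW}, a queue with $n$ servers and mean service time one receives jobs at rate $n+B\sqrt n$. Suppose that waiting jobs abandon at rate $\theta>0$ and that service times are of phase type. Dai, He and Tezcan \cite{DHT} showed that the rescaled state converges to a piecewise Ornstein-Uhlenbeck (OU) process, and Dieker and Gao \cite{DG} showed that this process has a unique invariant measure. Dai, Dieker and Gao \cite{DDG} then proved that the steady-state queue length $W^n$ satisfies $n^{-1/2}W^n\Rightarrow W^\infty$, where $W^\infty$ is the queue length under that measure. Braverman and Dai \cite{BD} bounded the error by $O(n^{-1/2})$ in Wasserstein distance. Such a bound is additive, so it does not control the relative error in a small probability.

\subsection{Previous work on the tail.}
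For hyper-exponential service times, Gamarnik and Stolyar \cite{GS} proved that $W^\infty$ is sub-Gaussian; see also \cite{AHP}. Dai and He \cite{DH} conjectured a two-moment formula for the exponent. Mukherjee, Li and Goldberg \cite{MLG} refuted this conjecture. For a mixture of two exponentials with rates $\mu_1,\mu_2$, and under the restriction $\theta<\min(\mu_1,\mu_2)$, they proved that
\begin{equation}\label{mlg}
\lim_{x\to\infty}x^{-2}\log P(W^\infty>x)=-\frac{\theta(\theta+\mu_1\mu_2)}{2(\theta+\mu_1+\mu_2-1)}.
\end{equation}
They observed that this is also the exponent of a linear OU process, obtained by using the dynamics of the fully busy system on the whole state space.

Formula \eqref{mlg} does not give the order of magnitude of the probability, and it does not involve $B$. Nor does it say for which $x$ it describes the queue with $n$ servers, whose tail is not Gaussian \cite{AHP}. Related work includes the moderate deviation principle of Puhalskii \cite{Puh} for stationary many-server queues, which is also logarithmic, and the tail bounds of Wang and Maguluri \cite{WM} for other models with abandonment.

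\subsection{Overview of contribution.}
We replace \eqref{mlg} by an asymptotic equivalence for the probabilities of the $n$-server queue, valid at all levels $j\gg\sqrt n$. There is no restriction on $\theta$ or on the number of phases. Up to constant factors, and for $j=O(n)$, the result extends to a class of service distributions which need not be of phase type.

We borrow several ideas. That the fully busy dynamics should govern the tail is the insight of \cite{MLG}. Comparison with $n$ independent renewal processes is due to Gamarnik and Goldberg \cite{GG}, and the coupling for decreasing hazard rates is that of Brown \cite{Brown}. The passage from a generating function to probabilities follows the classical tilting method \cite{BR,Dan}, with a smoothness estimate turning a central limit theorem into a local one, as in \cite{RR}. Our main step is to write the effect of idle servers on the generating function as an exact integral, and to control this integral uniformly in $n$ and in the tilt.

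\subsection{Outline of rest of paper.}
Section \ref{main} states the results. Section \ref{mart} contains the comparisons and the martingale. Section \ref{bounds} bounds the generating function, Section \ref{local} converts this into estimates of probabilities, and Section \ref{hyper} identifies the constant. Section \ref{conc} lists open questions. Statements marked with an asterisk are proved in the appendix, Section \ref{app}.

\section{Main results.}\label{main}

\subsection{Model, notation, and assumptions.}
Fix $B\in\mathbb R$ and $\theta>0$. The $n$th system is a first-come-first-served $M/GI/n+M$ queue with arrival rate $\lambda=n+B\sqrt n$, abandonment rate $\theta$, and service time $S$ with $\E S=1$. Throughout, $n$ is sufficiently large. We write $X=X^n$ for the steady-state number of jobs in the system minus $n$. Then $W^n=X^+$ jobs wait and $I=X^-$ servers are idle. A job stays for at most its patience time plus its service time. Comparison with an infinite-server queue therefore shows that the system is regenerative, and that $X+n$ is dominated by a Poisson variable of mean $\lambda(1+1/\theta)$.

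\begin{assumption}[Decreasing hazard rate]\label{A}
The hazard rate $m$ of $S$ is non-increasing and continuously differentiable on $[0,\infty)$, and $m'$ has bounded variation.
\end{assumption}

Assumption \ref{A} is in force throughout. It holds for the Pareto distributions $P(S>y)=(1+y/(k-1))^{-k}$, $k>1$. It also holds for every \emph{hyper-exponential} distribution
\[
P(S>y)=\sum_{i=1}^dp_ie^{-\mu_iy},\qquad d\ge2,\quad p_i>0,\quad 0<\mu_1<\dots<\mu_d .
\]
In that case $\nu_l\in(\mu_l,\mu_{l+1})$, $1\le l<d$, denote the roots of $\sum_ip_i/(\mu_i-\nu)=0$. With $\hat S(s)=\E e^{-sS}$, we then have
\begin{equation}\label{fact}
1-\hat S(s)=s\sum_i\frac{p_i}{s+\mu_i}=s\,\frac{\prod_l(s+\nu_l)}{\prod_i(s+\mu_i)},\qquad \prod_l\nu_l=\prod_i\mu_i .
\end{equation}

Let $T_1<T_2<\cdots$ be the points of an equilibrium renewal process with renewal distribution $S$. Define
\begin{gather*}
\varphi(z)=\E\prod_{i\ge1}\frac1{1+(z-1)e^{-\theta T_i}},\qquad
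v=\frac1{\theta(1-\hat S(\theta))}-\frac1{\theta^2},\\
\Lambda(\alpha)=\frac{e^\alpha-1}\theta+\log\varphi(e^\alpha),\qquad
\Lambda_n(\alpha)=n\Lambda(\alpha)+B\sqrt n\,\frac{e^\alpha-1}\theta .
\end{gather*}
The letters $c,C$ denote positive constants which do not depend on $n$ and may change from line to line.

\begin{lemma}[*]\label{Lam}
The function $\Lambda$ is analytic near $[0,\infty)$, with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=v>0$. For all $\alpha\ge0$ we have $ce^\alpha\le\Lambda''(\alpha)\le Ce^\alpha$ and $|\Lambda'''(\alpha)|\le Ce^\alpha$. If $S$ is hyper-exponential, then $\varphi$ is the hypergeometric function
\[
\varphi(z)={}_dF_{d-1}\Big(\frac{\mu_1}\theta,\dots,\frac{\mu_d}\theta;\ \frac{\nu_1}\theta,\dots,\frac{\nu_{d-1}}\theta;\ 1-z\Big).
\]
\end{lemma}

Thus $\Lambda_n''(\alpha)\asymp ne^\alpha$, and for $j>B\sqrt n/\theta$ there is a unique $\alpha=\alpha_{n,j}>0$ with $\Lambda_n'(\alpha)=j$. For this $\alpha$, put
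\[
\mathcal P_n(j)=\frac{\exp\big(\Lambda_n(\alpha)-\alpha j\big)}{\sqrt{2\pi\Lambda_n''(\alpha)}},\qquad
\overline{\mathcal P}_n(j)=\frac{\mathcal P_n(j)}{1-e^{-\alpha}} .
\]

\subsection{Main results.}
\begin{theorem}\label{T1}
Let $S$ be hyper-exponential, and let $\theta>0$ and $B\in\mathbb R$ be arbitrary. There is a constant $C_*\in(0,\infty)$, given by \eqref{Cstar}, such that for every sequence of integers $j_n$ with $j_n/\sqrt n\to\infty$,
\begin{equation}\label{ratios}
\lim_{n\to\infty}\frac{P(W^n=j_n)}{\mathcal P_n(j_n)}
=\lim_{n\to\infty}\frac{P(W^n\ge j_n)}{\overline{\mathcal P}_n(j_n)}=C_* .
\end{equation}
Moreover, $C_*-1$ has the same sign as $\mu_1-\theta$.
\end{theorem}

\begin{theorem}\label{T2}
Let $S$ satisfy Assumption \ref{A}, and let $\theta>0$ and $B\in\mathbb R$ be arbitrary. For each $L<\infty$ there are $0<c<C<\infty$ such that, whenever $j_n/\sqrt n\to\infty$ and $j_n\le Ln$, all limit points of the two ratios in \eqref{ratios} lie in $[c,C]$.
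\end{theorem}

\begin{corollary}[*]\label{cor}
Let $Z$ be normal with mean $B/\theta$ and variance $v$.
\begin{enumerate}
\item[(i)] If $S$ is hyper-exponential, $x_n\to\infty$ and $x_n=o(n^{1/4})$, then
\[
P(W^n>x_n\sqrt n)\sim C_*\,P(Z>x_n)\exp\Big(\frac{\Lambda'''(0)\,x_n^3}{6v^3\sqrt n}\Big).
\]
\item[(ii)] If $S$ is hyper-exponential, then as $x\to\infty$,
\[
P(W^\infty>x)\sim C_*\,P(Z>x)\sim\frac{C_*\sqrt v}{x\sqrt{2\pi}}\exp\Big(-\frac{(x-B/\theta)^2}{2v}\Big).
\]
\item[(iii)] Under Assumption \ref{A}, if $x_n\to\infty$ and $x_n=o(\sqrt n)$, then $x_n^{-2}\log P(W^n>x_n\sqrt n)\to-1/(2v)$. For fixed $x>0$, $n^{-1}\log P(W^n>xn)\to-\sup_{\alpha\ge0}(\alpha x-\Lambda(\alpha))$.
\end{enumerate}
\end{corollary}

\subsection{Discussion.}
\subsubsection{The two-phase case.}
For $d=2$ we have $\nu_1=\mu_1\mu_2$, and so
\[
v=\frac{\theta+\mu_1+\mu_2-1}{\theta(\theta+\mu_1\mu_2)} .
\]
Taking logarithms in Corollary \ref{cor}(ii) gives \eqref{mlg} for every $\theta>0$. The range $\theta<\mu_1$ treated in \cite{MLG} is exactly the range in which $C_*>1$.

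\subsubsection{Range of validity of the diffusion approximation.}
By Corollary \ref{cor}, $P(W^\infty>x)$ approximates $P(W^n>x\sqrt n)$ with vanishing relative error when $1\ll x\ll n^{1/6}$. If $\Lambda'''(0)\ne0$, this fails for $x$ of order $n^{1/6}$. The logarithms of the two probabilities remain equivalent for $x\ll\sqrt n$.

\subsubsection{Why one constant serves all scales.}
A queue of length $j\gg\sqrt n$ takes a long time to build, and servers are idle only at the start of this period. At that stage the state is still within $O(\sqrt n)$ of its typical value, and it moves along the slowest mode of the fully busy dynamics. Increasing $j$ moves this stage further into the past without changing its form. Section \ref{hyper} makes this precise.

\section{Stochastic comparison and an exponential martingale.}\label{mart}
The Markov state $\xi$ consists of $X$, the set of busy servers, and the ages $y_1,\dots,y_n$ of the current services. An idle server has age $0$. We write $\xi(s)$, $s\in\mathbb R$, for the stationary process. Put $m_0=m(0)$, and let $\gamma(dy)=P(S>y)\,dy$ be the equilibrium age distribution.

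\subsection{Comparison with renewal processes and with the loss system.}
Let $u_y(t)$ be the renewal density of a renewal process started at age $y$, and let $u=u_0$. Thus $u_y(t)$ is the expected value of $m$ at the age at time $t$. If two renewal processes have ages $y\le y'$, then $m(y')\le m(y)$, so we may let every renewal of the second be a renewal of the first. This coupling, from \cite{Brown}, preserves the order of the ages. Hence $u_y(t)$ is non-increasing in $y$. Conditioning on the age at time $s$ then gives $u(t+s)\le u(t)$. Together with the renewal theorem, this yields
\[
u_y(t)\to1\ \ (t\to\infty),\qquad 1\le u\le m_0,\qquad \int_0^\infty|u'|=m_0-1,\qquad \int u_y(t)\,\gamma(dy)=1 .
\]
Each of these renewal processes can be realized as a subset of a Poisson process of rate $m_0$.

\begin{lemma}\label{comp}
\begin{enumerate}
\item[(a)] If $\chi\ge0$ is bounded and non-decreasing, then $\E\prod_k\chi(y_k)\le(\int\chi\,d\gamma)^n$.
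\item[(b)] For $\omega\ge0$, $\E e^{\omega I}\le Ce^{Cn\omega^2}$. The same bound holds at every time in any modified system, running since time $-\infty$, in which the arrival rate is at least $\lambda$, a service of age $y$ ends at rate at most $m(y)$, and abandonment rates are arbitrary.
\item[(c)] If $\chi$ has bounded variation and $\int\chi\,d\gamma=0$, then $\E\exp(\omega\sum_k\chi(y_k))\le Ce^{Cn\omega^2}$ for $\omega\ge0$, with $C$ depending on $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start the queue empty, and pair its servers with $n$ independent equilibrium renewal processes. While a server is busy, let each renewal of its partner end its service. Its age then never exceeds that of its partner. Letting time tend to infinity proves (a).

Next, couple the original or modified system with the Erlang loss system having $n$ servers and arrival rate $\lambda$, started empty at time $-T$. We keep each job of the loss system matched with a distinct job in service in the queue, of at least the same age. When the latter job finishes, we let the former finish too, which the ordering of the rates allows. Every arrival to the loss system is also an arrival to the queue. If the loss system accepts it, then fewer than $n$ servers of the queue are matched. So the queue has either an unmatched busy server or an idle server which now starts work, and the matching can be extended. Thus the queue always has no more idle servers than the loss system, and its ordered ages are at least as large. Now let $T\to\infty$.

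In the stationary loss system, the number $n-I^L$ of busy servers is Poisson$(\lambda)$ conditioned to be at most $n$, and given this number their ages are independent with law $\gamma$ \cite{Sev}. The conditioning event has probability at least $c$. Hence
\[
\E e^{\omega I^L}\le C\exp\big(\omega n+\lambda(e^{-\omega}-1)\big)\le Ce^{Cn\omega^2},
\]
which proves (b). For (c), by Cauchy-Schwarz we may assume that $\chi$ is bounded and monotone. If it is non-decreasing, use (a) and Hoeffding's lemma. If it is non-increasing, then $\sum_k\chi(y_k)$ is dominated by a sum of $n$ independent bounded centered variables plus $CI^L$, and the bound follows in the same way.
\end{proof}

\subsection{The martingale.}
Let $s\mapsto a_s\in[-\frac12,\infty)$ be bounded and piecewise continuous on $[0,\infty)$. Suppose that for some $t_0\ge0$ we have $a_s=a_{t_0}e^{-\theta(s-t_0)}$ for $s\ge t_0$. Put $z_s=1+a_s$ and $\ba_s=a_s/z_s$. For a renewal process $(T_i)$ started at age $y$, define
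\[
f_t(y)=\E_y\prod_{T_i\le t}\frac1{z_{t-T_i}},\qquad F_t=f_t(0),\qquad g_t=\int f_t\,d\gamma,\qquad b_t=\ba_tF_t .
\]
Since $a$ is integrable, comparison with the Poisson process shows that $f$ is bounded and bounded away from $0$. The telescoping identity $1-\prod_ix_i=\sum_i(1-x_i)\prod_{l>i}x_l$ gives
\begin{equation}\label{volt}
f_t(y)=1-\int_0^tu_y(t-s)b_s\,ds,\qquad g_t=1-\int_0^tb_s\,ds .
\end{equation}
In particular $f_t(y)\to g_\infty$ as $t\to\infty$, and
\begin{equation}\label{Fp}
F_t'=-m_0b_t-\int_0^tu'(t-s)b_s\,ds .
\end{equation}
Conditioning on the first renewal gives
\begin{equation}\label{pde}
\partial_tf_t(y)=\partial_yf_t(y)+m(y)\big(F_t/z_t-f_t(y)\big).
\end{equation}
For $t\ge t_0$, define
\[
\Psi_t(\xi)=e^{-\lambda a_t/\theta}\,g_\infty^{-n}\,z_t^X\prod_{k=1}^nf_t(y_k),\qquad
h_t=-\theta\ba_t-\frac{F_t'}{F_t},\qquad G_t=\E\Psi_t .
\]
By \eqref{Fp}, $h$ is integrable.

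\begin{lemma}\label{M}
As $t$ decreases from $\infty$ to $t_0$, the process
\[
M_t=\Psi_t(\xi(-t))\exp\Big(-\int_t^\infty h_sI(-s)\,ds\Big)
\]
is a martingale with mean one. Furthermore,
\begin{equation}\label{G}
G_t=1+\int_t^\infty h_s\,\E[I\Psi_s]\,ds .
\end{equation}
\end{lemma}

\begin{proof}
An arrival multiplies $\Psi_t$ by $z_t$, an abandonment by $1/z_t$, and a completion at server $k$ by $F_t/(z_tf_t(y_k))$. Because idle servers have age $0$, these factors do not depend on whether jobs are waiting. Let $\mathcal L$ be the generator of $\xi$. By \eqref{pde} and $a_t'=-\theta a_t$,
\begin{align*}
\mathcal L\Psi_t/\Psi_t&=\lambda a_t-\theta\ba_tX^++\sum_{k\text{ busy}}\partial_t\log f_t(y_k),\\
\partial_t\Psi_t/\Psi_t&=\lambda a_t-\theta\ba_tX+\sum_{k=1}^n\partial_t\log f_t(y_k).
\end{align*}
Hence $\mathcal L\Psi_t-\partial_t\Psi_t=h_tI\Psi_t$, and $M$ is a local martingale. It is a martingale because the supremum of $X$ over a bounded time interval has all exponential moments. For fixed $n$, dominated convergence gives $\E|\Psi_t-1|\to0$ as $t\to\infty$, so the mean is one. Finally, $\E\mathcal L\Psi_t=0$ gives $G_t'=-h_t\E[I\Psi_t]$.
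\end{proof}

\section{Upper and lower bounds for the generating function.}\label{bounds}
From now on we take $a_t=(e^\alpha-1)e^{-\theta t}$ and $t_0=0$, where $0\le\alpha<\alpha_0$. Here $\alpha_0$ is any fixed finite number, and $\alpha_0=\infty$ is allowed if $\inf m>0$. Constants may depend on $\alpha_0$, but not on $\alpha$ or $t$.

The equilibrium renewal process is invariant under time reversal, so $g_\infty=\varphi(e^\alpha)$. Therefore
\[
G_0=R_n(\alpha):=e^{-\Lambda_n(\alpha)}\,\E e^{\alpha X}.
\]
Since $b\ge0$, \eqref{volt} shows that $f_t(y)$ is non-decreasing in $y$. Put
\[
r_t=1-F_t/g_t,\qquad \sigma_t=\sqrt n\,(a_t+r_t).
\]
Thus $\sigma_t$ measures the size of the tilt $\Psi_t$ on the diffusion scale. This section proves the following.

\begin{proposition}\label{P1}
For all large $n$, all $\alpha\in[0,\alpha_0)$ and all $t\ge0$,
\[
c\le R_n(\alpha)\le C,\qquad |h_t|\,\E[I\Psi_t]\le C\sigma_te^{-c\sigma_t}.
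\]
\end{proposition}

We first record some deterministic estimates.

\begin{lemma}[*]\label{det}
We have $c\le1-r_t\le1$, $-Cr_t\le r_t'\le m_0\ba_t$, and $r_t\to0$ as $t\to\infty$. Also
\begin{equation}\label{h}
h_t=(1-r_t-\theta)\ba_t+\frac{r_t'}{1-r_t},\qquad h_t\le m_0\ba_t,\qquad |h_t|\le C(a_t+r_t).
\end{equation}
\end{lemma}

Since $g_t'/g_t=-\ba_t(1-r_t)$ and $a_t-\ba_t=a_t\ba_t$, we can write
\begin{equation}\label{Delta}
\Psi_t=e^{-\Delta_t}z_t^X\prod_k\frac{f_t(y_k)}{g_t},\qquad
\Delta_t=\frac{B\sqrt n\,a_t}\theta+n\int_t^\infty\ba_s(a_s+r_s)\,ds .
\end{equation}
For $1\le K\le\sqrt n$, let $t_K=\inf\{t\ge0:a_t\le K/\sqrt n\}$. We treat $t<t_K$ and $t\ge t_K$ separately. Constants do not depend on $K$ until $K$ is fixed in Section \ref{finish}.

\subsection{Large tilts.}
\begin{lemma}\label{large}
There is $K_0$ such that for $K_0\le K\le\sqrt n$ and $t<t_K$, we have $|h_t|\E[I\Psi_t]\le C\sigma_te^{-cK\sigma_t}$. Consequently
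\[
\int_0^{t_K}|h_t|\,\E[I\Psi_t]\,dt\le Ce^{-cK^2}.
\]
\end{lemma}

\begin{proof}
Here $\sqrt n\,\ba_t\ge K/2$. The functions $a$, $\ba$ and $r$ decay at most at a fixed exponential rate, by Lemma \ref{det}. So \eqref{Delta} gives
\[
\Delta_t\ge c\sqrt n\,\ba_t\sigma_t-|B|\sigma_t/\theta\ge cK\sigma_t
\]
if $K_0\ge2$ is large. Moreover $Iz_t^X=Iz_t^{-I}\le1/\log z_t\le1/\ba_t\le\sqrt n$. Lemma \ref{comp}(a) now gives $\E[I\Psi_t]\le\sqrt n\,e^{-\Delta_t}$, and \eqref{h} gives the first claim. Since $\sigma_t\ge\sqrt n\,a_t$, the substitution $x=\sqrt n\,a_t$ bounds the integral by $C\int_K^\infty e^{-cKx}\,dx/x$.
\end{proof}

\subsection{Small tilts.}
Let $\hat P$ be the probability measure with density $M_0$. By the exponential change of measure for Markov processes \cite{PR}, each jump rate at time $-s$ is multiplied under $\hat P$ by the factor by which that jump changes $\Psi_s$. Arrivals thus have rate $\lambda z_s\ge\lambda$, and a service of age $y$ ends at rate $m(y)F_s/(z_sf_s(y))\le m(y)$. So Lemma \ref{comp}(b) applies under $\hat P$. By Jensen's inequality, for every integrable $k_s\ge0$,
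\begin{equation}\label{jen}
\hat\E\exp\Big(\int k_sI(-s)\,ds\Big)\le C\exp\Big(Cn\Big(\int k_s\,ds\Big)^2\Big).
\end{equation}
The definition of $M_t$ also gives
\begin{equation}\label{FK}
G_t=\hat\E\,e^{\int_t^\infty h_sI(-s)ds},\qquad
\E[I\Psi_t]=\hat\E\Big[I(-t)\,e^{\int_t^\infty h_sI(-s)ds}\Big].
\end{equation}
For $t\ge t_K$, the quantity $\sqrt n\,r_t$ may still be large. We show that idleness is then unlikely under $\hat P$.

\begin{lemma}\label{small}
For large $n$, $1\le K\le\sqrt n$ and $t\ge t_K$,
\[
\big(\hat\E\,I(-t)^2\big)^{1/2}\le C\sqrt n\,\psi(\sqrt n\,r_t),\qquad\text{where }\ \psi(x)=\min(1,e^{CK-cx}).
\]
\end{lemma}

\begin{proof}
Let $\epsilon=n^{-1/2}$. Define $\tilde a_s=a_s$ for $s<t$, and $\tilde a_s=(z_te^{-\epsilon}-1)e^{-\theta(s-t)}$ for $s\ge t$. We mark with a tilde all objects built from $\tilde a$. Then $\tilde f_t=f_t$, so
\[
\tilde\Psi_t=\Psi_te^{J-\epsilon X},\qquad J=\lambda\int_t^\infty(a_s-\tilde a_s)\,ds-n\log(\tilde g_\infty/g_\infty).
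\]
Lemma \ref{M} gives $\E\tilde M_t=1$, that is,
\[
\hat\E\exp\Big(J-\epsilon X(-t)+\int_t^\infty(h_s-\tilde h_s)I(-s)\,ds\Big)=1 .
\]
We claim that
\begin{equation}\label{two}
\int_t^\infty|h_s-\tilde h_s|\,ds\le C\epsilon,\qquad J\ge c\sqrt n\,r_t-CK .
\end{equation}
Given \eqref{two}, Cauchy-Schwarz and \eqref{jen} yield
$\hat P(X(-t)<0)\le\hat\E e^{-\epsilon X(-t)/2}\le Ce^{-J/2}$.
Since $\hat\E I(-t)^4\le Cn^2$, another application of Cauchy-Schwarz proves the lemma.

It remains to prove \eqref{two}. For $s\ge t$ we have $a_s-\tilde a_s\asymp\epsilon e^{-\theta(s-t)}$ and $|\tilde a_s|\le K\epsilon e^{-\theta(s-t)}$. Also $1\le g_s/g_\infty\le e^{a_t/\theta}\le1+CK\epsilon$, and hence $F_s\asymp g_\infty$ by Lemma \ref{det}. Write
\begin{equation}\label{bb}
b_s-\tilde b_s=\frac{a_s-\tilde a_s}{z_s\tilde z_s}F_s+\frac{\tilde a_s}{\tilde z_s}(F_s-\tilde F_s).
\end{equation}
By \eqref{volt}, $|F_s-\tilde F_s|\le m_0\int_t^s|b-\tilde b|$. Gronwall's inequality therefore gives
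\[
\sup_{s\ge t}|F_s-\tilde F_s|+\int_t^\infty|b-\tilde b|\le C\epsilon g_\infty .
\]
By \eqref{Fp}, $\int_t^\infty|F'-\tilde F'|\le C\epsilon g_\infty$. Since $F'\ge-m_0b$ and $0\le F_s\le Cg_\infty$, we also have $\int_t^\infty|F'|\le Cg_\infty$. For large $n$, $\tilde F_s\asymp g_\infty$, and the first bound in \eqref{two} follows from the definition of $h$.

For the second bound, use $F_s=(1-r_s)g_s$ in \eqref{bb} to get
\[
n\log\frac{\tilde g_\infty}{g_\infty}\le\frac n{g_\infty}\int_t^\infty(b_s-\tilde b_s)\,ds
\le n\int_t^\infty(a_s-\tilde a_s)(1-r_s)\,ds+CK .
\]
As $|\lambda-n|=|B|\sqrt n$, this gives $J\ge n\int_t^\infty(a_s-\tilde a_s)r_s\,ds-CK$. Finally, $r_s\ge e^{-C(s-t)}r_t$ by Lemma \ref{det}.
\end{proof}

\subsection{Proof of Proposition \ref{P1}.}\label{finish}
Let $K\ge K_0$. Since $h_s\le m_0a_s$, \eqref{jen} and \eqref{FK} give $G_{t_K}\le Ce^{CK^2}$.

For a lower bound, Lemma \ref{det} gives $h_t^-\le\theta a_t+C(m_0a_t-r_t')$, where $m_0a_t-r_t'\ge0$. By Jensen's inequality and Lemma \ref{small},
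\begin{align*}
-\log G_{t_K}&\le\int_{t_K}^\infty h_t^-\,\hat\E I(-t)\,dt
\le C\sqrt n\int_{t_K}^\infty a_t\,dt-C\int_{t_K}^\infty\sqrt n\,r_t'\,\psi(\sqrt n\,r_t)\,dt\\
&\le CK+C\int_0^\infty\psi(x)\,dx\le CK .
\end{align*}
By \eqref{G} and Lemma \ref{large}, $|G_0-G_{t_K}|\le Ce^{-cK^2}$. Fix $K$ so large that this error is at most half of the lower bound $e^{-CK}$ for $G_{t_K}$. Then $c\le G_0\le C$ for all large $n$.

For $t<t_K$, the second claim of the proposition follows from Lemma \ref{large}. For $t\ge t_K$, apply Cauchy-Schwarz to \eqref{FK}. With \eqref{jen} and Lemma \ref{small}, this gives $\E[I\Psi_t]\le C\sqrt n\,e^{-c\sqrt nr_t}$. The claim follows from \eqref{h} and $\sqrt n\,r_t\ge\sigma_t-K$. \qed

\section{Local limit analysis and proof of Theorem \ref{T2}.}\label{local}
Let $P^\alpha$ be the steady-state law of $\xi$ tilted by $e^{\alpha X}$, and let $q(k)=P^\alpha(X=k)$. In this section $z=e^\alpha$.

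\subsection{Smoothness of the tilted distribution.}
\begin{lemma}\label{smooth}
For all $\alpha\ge n^{-1/2}$ and all integers $k<k'$,
\[
|q(k)-q(k')|\le C(nz)^{-1/2}\,P^\alpha(k<X\le k')^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $H=\sum_{i=1}^nm(y_i)$. The total rate of downward jumps of $X$ is $D=\theta X^+-m_0X^-+H$. Balancing the flows between the levels $k-1$ and $k$ gives
\begin{equation}\label{cross}
\lambda z\,q(k-1)=\E^\alpha[D;X=k].
\end{equation}
Hence $\E^\alpha D=\lambda z$, and $\lambda z(q(k)-q(k'))=\E^\alpha[D-\lambda z;\,k<X\le k']$. By Cauchy-Schwarz, it suffices to prove that $\Var^\alpha D\le Cnz$.

For any Lipschitz function $\phi$, \eqref{cross} gives $\Cov^\alpha(D,\phi(X))=\lambda z\,\E^\alpha[\phi(X+1)-\phi(X)]$. Thus $\Cov^\alpha(D,D-H)\le Cnz$. Next, the identity $\E\mathcal L(z^XH)=0$ reads
\[
(1-z^{-1})\Cov^\alpha(D,H)=\E^\alpha\sum_{i\text{ busy}}\Big(m'(y_i)+z^{-1}m(y_i)\big(m_0-m(y_i)\big)\Big).
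\]
The right side is at most $\E^\alpha U$, where $U=\sum_{i=1}^n\chi(y_i)-\chi(0)I$ and $\chi=m'+m(m_0-m)$. The function $\chi$ has bounded variation. The derivative of $m(y)P(S>y)$ is $(m'-m^2)(y)P(S>y)$, so $\int\chi\,d\gamma=-m_0+m_0=0$.

If $\alpha\ge1$, the bound $U\le Cn$ gives $\Cov^\alpha(D,H)\le Cn$. If $n^{-1/2}\le\alpha\le1$, then
\[
\alpha\,\E^\alpha U\le\log\E^\alpha e^{\alpha U}
\le\tfrac12\log\E e^{2\alpha U}+\tfrac12\log\E e^{2\alpha X}-\log\E e^{\alpha X}\le Cn\alpha^2,
\]
by Lemma \ref{Lam}, Lemma \ref{comp}(b),(c) and Proposition \ref{P1}. Again $\Cov^\alpha(D,H)\le Cn$.
\end{proof}

\subsection{From the generating function to probabilities.}
Let $j_n/\sqrt n\to\infty$ and $\alpha_n=\alpha_{n,j_n}$. By Lemma \ref{Lam}, $j_n\asymp n(e^{\alpha_n}-1)$. Hence $\sqrt n\,\alpha_n\to\infty$, and if $j_n\le Ln$ then $\alpha_n$ is bounded in terms of $L$.

\begin{proposition}\label{P2}
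Suppose that
\begin{equation}\label{slow}
R_n(\alpha_n+\delta_n)/R_n(\alpha_n)\to1\quad\text{for every sequence }\delta_n=O(n^{-1/2}).
\end{equation}
Then both ratios in \eqref{ratios} equal $(1+o(1))R_n(\alpha_n)$.
\end{proposition}

\begin{proof}
Let $s_n^2=\Lambda_n''(\alpha_n)\asymp ne^{\alpha_n}$. By Lemma \ref{Lam} and \eqref{slow}, for every real $\omega$,
\[
\E^{\alpha_n}e^{\omega(X-j_n)/s_n}=\frac{R_n(\alpha_n+\omega/s_n)}{R_n(\alpha_n)}\,e^{\omega^2/2+O(1/s_n)}\to e^{\omega^2/2}.
\]
So $(X-j_n)/s_n$ is asymptotically standard normal under $P^{\alpha_n}$. For fixed $\epsilon>0$, Lemma \ref{smooth} gives
\[
\limsup_{n\to\infty}\ \max_{0\le k\le\epsilon s_n}s_n|q(j_n+k)-q(j_n)|\le C\sqrt\epsilon .
\]
Averaging over these $k$ and letting $\epsilon\downarrow0$ shows that $s_nq(j_n)\to(2\pi)^{-1/2}$. Since
\[
P(W^n=j_n+k)=R_n(\alpha_n)\,e^{\Lambda_n(\alpha_n)-\alpha_nj_n}\,e^{-\alpha_nk}q(j_n+k),
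\]
this settles the first ratio. For the second, the geometric distribution $(1-e^{-\alpha_n})e^{-\alpha_nk}$, $k\ge0$, has mean $o(s_n)$. Also $s_n|q(j_n+k)-q(j_n)|\le C$ for all $k\ge0$, by Lemma \ref{smooth}. The average of $s_nq(j_n+k)$ under this distribution therefore tends to $(2\pi)^{-1/2}$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{T2}.}
By Propositions \ref{P1} and \ref{P2}, it suffices to prove \eqref{slow} for every bounded sequence $\alpha_n$ with $\sqrt n\,\alpha_n\to\infty$. We will show that for all such $\alpha_n$ and all $\delta_n=O(n^{-1/2})$,
\begin{equation}\label{convex}
\liminf_{n\to\infty}\frac{R_n(\alpha_n+\delta_n)R_n(\alpha_n-\delta_n)}{R_n(\alpha_n)^2}\ge1 .
\end{equation}
This is enough. Indeed, apply \eqref{convex} at $\alpha_n+k\delta_n$ for each integer $k$. Every subsequential limit of $k\mapsto\log R_n(\alpha_n+k\delta_n)$ is then convex on $\mathbb Z$. It is bounded by Proposition \ref{P1}, and hence constant, which gives \eqref{slow}.

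Fix $T>0$, and show the dependence on $\alpha$ by a superscript. By Lemma \ref{large}, $R_n(\alpha)-G_T^\alpha\to0$ at each of the three points in \eqref{convex}. Put
\[
\chi_T(y)=\int_0^T\big(2u(T-s)-1-u_y(T-s)\big)e^{-\theta s}ds,\qquad
V=e^{-\theta T}(|X|+n)+\sum_k\chi_T(y_k).
\]
The function $\chi_T$ is non-decreasing and bounded uniformly in $T$. It dominates $\int_0^T|u_y(T-s)-1|e^{-\theta s}ds$, and $\int\chi_T\,d\gamma\to0$ as $T\to\infty$. By Cauchy-Schwarz, Lemma \ref{comp}(a) and the Poisson bound on $X+n$, for each fixed $C$ we have
\begin{equation}\label{V}
\log\E e^{CV}\le\epsilon_Tn,\qquad\text{where }\epsilon_T\to0\text{ as }T\to\infty .
\end{equation}

For $\alpha$ in a bounded set, $f_s(y)$ is bounded away from $0$, and its first two derivatives in $\alpha$ are bounded, uniformly in $s$ and $y$. This follows from its definition and the comparison with the Poisson process. Hence $b_s$ and its first two derivatives in $\alpha$ are $O(e^{-\theta s})$. By \eqref{volt},
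\[
\frac{f_T(y)}{g_T}=1-\frac1{g_T}\int_0^T(u_y(T-s)-1)b_s\,ds,\qquad
\frac{g_\infty}{g_T}=1-\frac1{g_T}\int_T^\infty b_s\,ds .
\]
It follows that $|\log\Psi_T^\alpha|+|\partial_\alpha^2\log\Psi_T^\alpha|\le CV$, with $C$ independent of $T$. By the Cauchy-Schwarz and Jensen inequalities,
\[
\big(G_T^{\alpha+\delta}G_T^{\alpha-\delta}\big)^{1/2}\ge\E\big[\Psi_T^\alpha e^{-C\delta^2V}\big]
\ge G_T^\alpha\exp\big(-C\delta^2\,\E[\Psi_T^\alpha V]/G_T^\alpha\big).
\]
Take $\alpha=\alpha_n$, so that $G_T^\alpha\ge c$ for large $n$. Jensen's inequality and \eqref{V} give
\[
\E[\Psi_T^\alpha V]/G_T^\alpha\le\log\big(\E[\Psi_T^\alpha e^V]/G_T^\alpha\big)\le C+\epsilon_Tn .
\]
So the left side of \eqref{convex} is at least $e^{-C\epsilon_T}$. Letting $T\to\infty$ completes the proof. \qed

\section{Identification of the constant and proof of Theorem \ref{T1}.}\label{hyper}
Now let $S$ be hyper-exponential. Since $\inf m=\mu_1>0$, we may take $\alpha_0=\infty$. Let $N_i$ be the number of jobs in service in phase $i$, and put $\gamma_i=p_i/\mu_i$. We use the following result.

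\begin{lemma}[{\cite[Corollary 1]{DDG}}]\label{weak}
In steady state, $n^{-1/2}(X,N_1-n\gamma_1,\dots,N_d-n\gamma_d)$ converges in distribution to a vector $(X^\infty,N_1^\infty,\dots,N_d^\infty)$, which has the stationary law of the limiting piecewise OU process.
\end{lemma}

Put $I^\infty=(X^\infty)^-$. The diffusion is non-degenerate, so $P(I^\infty>0)>0$.

\subsection{The slowest mode.}
A renewal process started in phase $i$ has a renewal density with Laplace transform $\mu_i/((s+\mu_i)(1-\hat S(s)))$. By \eqref{fact} and partial fractions, this density is $1+\sum_le_{li}e^{-\nu_lt}$, where
\[
c_l=\Big(\nu_l\sum_i\frac{p_i}{(\mu_i-\nu_l)^2}\Big)^{-1}>0,\qquad e_{li}=\frac{c_l\mu_i}{\mu_i-\nu_l}.
\]
Note that $\sum_i\gamma_ie_{li}=0$ and $\sum_ip_ie_{li}=c_l$. Define $f_{t,i}$ in the same way as $f_t(y)$, but starting in phase $i$. As in \eqref{volt},
\[
\frac{f_{t,i}}{g_t}=1-\sum_le_{li}w_l(t),\qquad r_t=\sum_lc_lw_l(t),\qquad
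\text{where }\ w_l(t)=\frac1{g_t}\int_0^te^{-\nu_l(t-s)}b_s\,ds .
\]
Put $\nu=\min(\theta,\nu_1)$, and define
\begin{gather*}
a^*=\nu_1-\nu,\qquad w_1^*=1,\qquad w_l^*=\frac{a^*}{\nu_l-\nu}\quad(l\ge2),\\
r^*=\sum_lc_lw_l^*,\qquad \beta_i=\sum_le_{li}w_l^*,\qquad h^*=(1-\theta)a^*-\nu r^* .
\end{gather*}
Let $t^*=\inf\{t\ge0:a_t\le1\}$.

\begin{lemma}\label{mode}
As $t-t^*\to\infty$, uniformly in $\alpha>0$,
\[
\frac{a_t}{w_1(t)}\to a^*,\qquad\frac{w_l(t)}{w_1(t)}\to w_l^*,\qquad
\frac{w_1'(t)}{w_1(t)}\to-\nu,\qquad\frac{h_t}{w_1(t)}\to h^* .
\]
\end{lemma}

\begin{proof}
Let $\tau=t-t^*$. For $s\ge t^*$ we have $g_s\asymp g_\infty$ and $b_s\asymp a_sg_\infty$. Also $0\le w_l(t^*)\le Ca_{t^*}$: either $t^*=0$ and $w_l(t^*)=0$, or $a_{t^*}=1$ and $c_lw_l\le r\le1$. From
\begin{equation}\label{w}
g_tw_l(t)=e^{-\nu_l\tau}g_{t^*}w_l(t^*)+\int_0^\tau e^{-\nu_ls}b_{t-s}\,ds
\end{equation}
we obtain, for $\tau\ge1$,
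\[
w_l(t)\asymp a_{t^*}\int_0^\tau e^{-\nu_ls-\theta(\tau-s)}ds .
\]
If $\theta\ge\nu_1$, this gives $a_t/w_1\to0$ and $w_l/w_1\to0$ for $l\ge2$. In all cases it gives $r_t\to0$, and hence $b_t/(a_tg_\infty)\to1$, uniformly. If $\theta<\nu_1$, divide \eqref{w} by $g_ta_t$ and use dominated convergence to get $w_l/a_t\to1/(\nu_l-\theta)$. This proves the first two limits.

Since $w_l'=-\nu_lw_l+\ba(1-r)(1+w_l)$, we get $w_l'/w_1\to a^*-\nu_lw_l^*=-\nu w_l^*$. The last two limits follow from this and \eqref{h}.
\end{proof}

\subsection{Convergence of the correction factor.}
Define
\[
\ell=a^*\Big(X^\infty-\frac B\theta\Big)-\sum_i\beta_iN_i^\infty-r^*I^\infty,\qquad
v^*=\sum_i\gamma_i\beta_i^2+\frac{a^*(a^*+r^*)}\nu,
\]
and
\begin{equation}\label{Cstar}
C_*=1+\frac{h^*}\nu\int_0^\infty\E\Big[I^\infty\exp\big(\kappa\ell-\tfrac12\kappa^2v^*\big)\Big]\,d\kappa .
\end{equation}

\begin{proposition}\label{P3}
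The integral in \eqref{Cstar} is finite. If $\sqrt n\,\alpha_n\to\infty$, then $R_n(\alpha_n)\to C_*$.
\end{proposition}

\begin{proof}
We pass to the limit in \eqref{G} at $t=0$, using the bound $C\sigma_te^{-c\sigma_t}$ on the integrand from Proposition \ref{P1}. By Lemma \ref{mode}, there is $\tau_0$ such that $-2\nu\le w_1'/w_1\le-\nu/2$ and $\sigma_t\asymp\sqrt n\,w_1(t)$ for $t\ge t^*+\tau_0$. Since $\sigma_t\ge\sqrt n\,a_t$ and $\sqrt n\,a_{t^*+\tau_0}\to\infty$, the integral over $[0,t^*+\tau_0]$ tends to $0$.

In the remaining integral, substitute $\kappa=\sqrt n\,w_1(t)$. The range of $\kappa$ is an interval $(0,\kappa_n]$ with $\kappa_n\to\infty$, and the integrand becomes
\begin{equation}\label{integrand}
\frac{h_t}{|w_1'(t)|}\,\E\big[n^{-1/2}I\Psi_t\big].
\end{equation}
It is bounded in absolute value by $Ce^{-c\kappa}$. So it suffices to find its limit for fixed $\kappa>0$. The corresponding time $t$ satisfies $t-t^*\to\infty$, and hence the first factor tends to $h^*/\nu$.

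Given $\xi$, the phases of the jobs in service are independent, and a job of age $y$ is in phase $i$ with probability $p_ie^{-\mu_iy}/P(S>y)$. The average of $f_{t,i}$ under these weights is $f_t(y)$. By \eqref{Delta}, we may therefore replace $\Psi_t$ in \eqref{integrand} by
\[
\Psi_t^\circ=e^{-\Delta_t}z_t^X(1-r_t)^I\prod_i(f_{t,i}/g_t)^{N_i}.
\]
By Lemma \ref{mode} and \eqref{Delta},
\begin{gather*}
\sqrt n\,a_t\to\kappa a^*,\qquad\sqrt n\,r_t\to\kappa r^*,\qquad\sqrt n\,(1-f_{t,i}/g_t)\to\kappa\beta_i,\\
\Delta_t\to\frac{\kappa a^*B}\theta+\frac{\kappa^2a^*(a^*+r^*)}{2\nu}.
\end{gather*}
Also $\sum_i\gamma_i(1-f_{t,i}/g_t)=0$ exactly. Expanding the logarithms to second order and using Lemma \ref{weak}, we get
\[
(n^{-1/2}I,\ \log\Psi_t^\circ)\Rightarrow(I^\infty,\ \kappa\ell-\tfrac12\kappa^2v^*).
\]

It remains to check uniform integrability. For $|x-1|\le\frac14$ we have $x^2\le(2x-1)(1+2(x-1)^2)$. So on $\{I>0\}$, where $z_t^X\le1$,
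\[
(\Psi_t^\circ)^2\le C_\kappa(1-2r_t)^I\prod_i(2f_{t,i}/g_t-1)^{N_i}.
\]
Given $\xi$, the right side has conditional expectation $C_\kappa\prod_k(2f_t(y_k)/g_t-1)$. By Lemma \ref{comp}(a), its mean is at most $C_\kappa$. All moments of $n^{-1/2}I$ are bounded, by Lemma \ref{comp}(b). Hence $n^{-1/2}I\Psi_t^\circ$ is bounded in $L^{3/2}$, and its mean converges to the expectation in \eqref{Cstar}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}.}
Propositions \ref{P1} and \ref{P3} show that $0<C_*<\infty$ and that \eqref{slow} holds. Proposition \ref{P2} then gives \eqref{ratios}.

By \eqref{Cstar}, $C_*-1$ has the sign of $h^*$. If $\theta\ge\nu_1$, then $\theta>\mu_1$ and $h^*=-\nu_1c_1<0$. If $\theta<\nu_1$, we use the identity $1+s^{-1}+\sum_lc_l/(s+\nu_l)=1/(1-\hat S(s))$ between rational functions. Evaluating it at $s=-\theta$ by means of \eqref{fact} gives
\[
h^*=a^*\Big(1-\theta-\theta\sum_l\frac{c_l}{\nu_l-\theta}\Big)=a^*\,\frac{\prod_i(\mu_i-\theta)}{\prod_l(\nu_l-\theta)} .
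\]
Since $\theta<\nu_1<\mu_2$, this has the sign of $\mu_1-\theta$. \qed

\section{Conclusion.}\label{conc}
We have shown that the generating function of the steady-state number in system agrees, up to a bounded factor, with an explicit function determined by the fully busy dynamics. For hyper-exponential service times this factor converges, which gives sharp asymptotics at every level beyond the diffusion scale and for every abandonment rate.

Several questions are not settled here. The constant $C_*$ is expressed through the invariant measure of the diffusion, and we have evaluated it only for $\theta=\mu_1$. Under Assumption \ref{A} alone, we have not shown that the ratios in \eqref{ratios} converge. Finally, the martingale relies on Poisson arrivals and exponential patience times, and both comparisons rely on a decreasing hazard rate. We make no claim outside this setting.

\section{Appendix.}\label{app}

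\subsection{Proof of Lemma \ref{Lam}.}
Write $\varphi(e^\alpha)=\E e^{-\zeta}$, where $\zeta=\sum_i\log(1+(e^\alpha-1)e^{-\theta T_i})$. By comparison with the Poisson process, $\sum_ie^{-\theta T_i}$ has all exponential moments. This gives analyticity and justifies differentiation under the expectation. The derivatives of $\zeta$ in $\alpha$ satisfy
\[
\zeta'=\sum_i\rho_i,\qquad\zeta''=\sum_i\rho_i(1-\rho_i),\qquad|\zeta'''|\le\zeta',
\]
where
\[
\rho_i=\frac{e^{\alpha-\theta T_i}}{1+(e^\alpha-1)e^{-\theta T_i}}\le\min(1,e^{\alpha-\theta T_i}).
\]
Let $\E^*$ denote expectation after tilting by $e^{-\zeta}$. Then
\[
\Lambda'=e^\alpha/\theta-\E^*\zeta',\qquad\Lambda''=e^\alpha/\theta-\E^*\zeta''+\Var^*\zeta'\ge\Lambda' .
\]
At $\alpha=0$ we have
\[
\E\zeta'=\frac1\theta,\qquad\E\zeta''=\frac1{2\theta},\qquad
\E(\zeta')^2=\frac1{2\theta}+\frac{\hat S(\theta)}{\theta(1-\hat S(\theta))}.
\]
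Thus $\Lambda'(0)=0$ and $\Lambda''(0)=v$, which is positive because $1-\hat S(\theta)<\theta$. Since $e^{-\alpha}\Lambda'$ is non-decreasing, $\Lambda''\ge\Lambda'>0$ for all $\alpha>0$.

The Poisson comparison gives $\E e^{\zeta'}\le e^{C(1+\alpha)}$, and Jensen's inequality gives $\varphi(e^\alpha)\ge e^{-\E\zeta}\ge e^{-C(1+\alpha^2)}$. Hence $\E^*e^{\zeta'}\le e^{C(1+\alpha^2)}$, and $\E^*(\zeta')^k\le C(1+\alpha)^{2k}$ for $k\le3$. So $\Lambda''$ and $\Lambda'''$ both equal $e^\alpha/\theta+O((1+\alpha)^6)$. Together with $\Lambda''>0$, this proves the stated bounds.

For the last claim, let $\varphi_0(a)=\E\prod_{i\ge0}(1+ae^{-\theta T_i})^{-1}$ for an ordinary renewal process with $T_0=0$. Then $(1+a)\varphi_0(a)=\E\varphi_0(ae^{-\theta S})$. So the coefficient of $(-a)^k$ in $\varphi_0$ is $\prod_{l=1}^k(1-\hat S(l\theta))^{-1}$. The first point of the equilibrium process has Laplace transform $(1-\hat S(s))/s$. Hence, near $z=1$,
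\[
\varphi(z)=1+\sum_{k\ge1}\frac{(1-z)^k}{k\theta\prod_{l=1}^{k-1}(1-\hat S(l\theta))}.
\]
In the hyper-exponential case, \eqref{fact} shows that for each $k\ge0$ the ratio of the coefficients of $(1-z)^{k+1}$ and $(1-z)^k$ is
\[
\frac{\prod_i(k+\mu_i/\theta)}{(k+1)\prod_l(k+\nu_l/\theta)} .
\]
This identifies the hypergeometric series. The identity extends to all $z\ge1$ by analytic continuation. \qed

\subsection{Proof of Lemma \ref{det}.}
Since $u'\le0$ and $b\ge0$, \eqref{Fp} gives $F'/F\ge-m_0\ba$, and so $h\le m_0\ba$. Differentiating $\log(1-r)=\log F-\log g$ gives
\[
\frac{r'}{1-r}=-\frac{F'}F-\ba(1-r)\le m_0\ba .
\]
This proves the identity in \eqref{h}. By \eqref{volt},
\[
g_tr_t=\int_0^t(u(s)-1)\,b_{t-s}\,ds .
\]
Hence $r\ge0$, $r'\le m_0\ba$, and $r_t\to0$. Since $\ba'\ge-\theta\ba$, we have $b'\ge-(m_0+\theta)b$, and so $(gr)'\ge-(m_0+\theta)gr$. As $g$ is non-increasing, $r'\ge-(m_0+\theta)r$.

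Integrating the first display gives $1-r_t\ge\exp(-m_0\int_0^\infty\ba)=e^{-m_0\alpha/\theta}$, which suffices if $\alpha_0<\infty$. In addition, $F_t$ and $g_t$ are integrals of the same non-negative function of the first renewal time, against the densities $m(s)P(S>s)$ and $P(S>s)$ respectively. So $1-r_t\ge\inf m$, which covers $\alpha_0=\infty$. The bound on $|h|$ now follows from the identity in \eqref{h}. \qed

\subsection{Proof of Corollary \ref{cor}.}
Let $x=x_n\to\infty$ with $x=o(\sqrt n)$, and put $j=\lfloor x\sqrt n\rfloor+1$. For small $\alpha$,
\[
\Lambda_n(\alpha)=B\sqrt n\,\alpha/\theta+\tfrac12nv\alpha^2+\tfrac16n\Lambda'''(0)\alpha^3+O(\sqrt n\,\alpha^2+n\alpha^4).
\]
Hence $\alpha=\alpha_{n,j}$ satisfies $\alpha\sim x/(v\sqrt n)$ and $\Lambda_n''(\alpha)\sim nv$, and
\[
\Lambda_n(\alpha)-\alpha j=-\frac{(x-B/\theta)^2}{2v}+\frac{\Lambda'''(0)x^3}{6v^3\sqrt n}+O\Big(\frac{x^2}{\sqrt n}+\frac{x^4}n\Big).
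\]
Theorem \ref{T1} now gives (i), and Theorem \ref{T2} gives the first part of (iii). The second part of (iii) follows from Theorem \ref{T2}, because $\Lambda_n/n\to\Lambda$ locally uniformly.

For (ii), by right-continuity it suffices to consider continuity points $x_k\to\infty$ of the law of $W^\infty$. By Lemma \ref{weak}, we can choose an increasing sequence $n_k\ge x_k^7$ with
\[
\big|P(W^{n_k}>x_k\sqrt{n_k})-P(W^\infty>x_k)\big|\le P(Z>x_k)/k .
\]
Applying (i) along this sequence proves (ii). \qed

\begin{thebibliography}{99}\small
\bibitem{AHP} A. Arapostathis, H. Hmedi and G. Pang. On uniform exponential ergodicity of Markovian multiclass many-server queues in the Halfin-Whitt regime. \emph{Math. Oper. Res.} 46 (2021), 772--796.
\bibitem{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.
\bibitem{BD} A. Braverman and J. G. Dai. Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. \emph{Ann. Appl. Probab.} 27 (2017), 550--581.
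\bibitem{Brown} M. Brown. Bounds, inequalities, and monotonicity properties for some specialized renewal processes. \emph{Ann. Probab.} 8 (1980), 227--240.
\bibitem{DDG} J. G. Dai, A. B. Dieker and X. Gao. Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. \emph{Queueing Syst.} 78 (2014), 1--29.
\bibitem{DH} J. G. Dai and S. He. Many-server queues with customer abandonment: numerical analysis of their diffusion model. \emph{Stoch. Syst.} 3 (2013), 96--146.
\bibitem{DHT} J. G. Dai, S. He and T. Tezcan. Many-server diffusion limits for $G/Ph/n+GI$ queues. \emph{Ann. Appl. Probab.} 20 (2010), 1854--1890.
\bibitem{Dan} H. E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25 (1954), 631--650.
\bibitem{DG} A. B. Dieker and X. Gao. Positive recurrence of piecewise Ornstein-Uhlenbeck processes and common quadratic Lyapunov functions. \emph{Ann. Appl. Probab.} 23 (2013), 1291--1317.
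\bibitem{GG} D. Gamarnik and D. A. Goldberg. Steady-state $GI/GI/n$ queue in the Halfin-Whitt regime. \emph{Ann. Appl. Probab.} 23 (2013), 2382--2419.
\bibitem{GS} D. Gamarnik and A. L. Stolyar. Multiclass multiserver queueing system in the Halfin-Whitt heavy traffic regime: asymptotics of the stationary distribution. \emph{Queueing Syst.} 71 (2012), 25--51.
\bibitem{HW} S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.} 29 (1981), 567--588.
\bibitem{MLG} D. Mukherjee, Y. Li and D. A. Goldberg. Large deviations analysis for the $M/H_2/n+M$ queue in the Halfin-Whitt regime. arXiv:1803.01082, 2018.
\bibitem{PR} Z. Palmowski and T. Rolski. A technique for exponential change of measure for Markov processes. \emph{Bernoulli} 8 (2002), 767--785.
\bibitem{Puh} A. A. Puhalskii. Moderate deviations of many-server queues, idempotent processes and quasipotentials. arXiv:2503.20494, 2025.
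\bibitem{RR} A. R\"ollin and N. Ross. Local limit theorems via Landau-Kolmogorov inequalities. \emph{Bernoulli} 21 (2015), 851--880.
\bibitem{Sev} B. A. Sevast'yanov. An ergodic theorem for Markov processes and its application to telephone systems with refusals. \emph{Theory Probab. Appl.} 2 (1957), 104--112.
\bibitem{WM} Z. Wang and S. T. Maguluri. Tail bounds for queues with abandonment: constant, moderate, large deviations, and efficient concentration. arXiv:2603.14163, 2026.
\end{thebibliography}

\end{document}
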